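\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbi}{\mathbf i}
\newcommand{\bbj}{\mathbf j}
\newcommand{\bbk}{\mathbf k}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\bH}{\mathbf H}
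\newcommand{\II}{[\mathbf I\to\mathbf I]}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CW}{\mathit{CW}}
\newcommand{\HW}{\mathit{HW}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\tL}{\widetilde L}
\newcommand{\tK}{\widetilde K}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The functor induced by the earring tangle]{The functor induced on the wrapped Fukaya category of the pillowcase by the earring tangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K18, 53D37; Secondary 57R58, 16E40}
\keywords{Pillowcase, traceless character variety, Lagrangian correspondence, wrapped Fukaya category, bounding cochain}

\begin{abstract}
The perturbed traceless character variety of the earring tangle is an immersed Lagrangian correspondence of genus three from the pillowcase to itself. We prove that it induces an endofunctor of the wrapped Fukaya category, and that this functor is the cone of the Hochschild class which goes once around each of the four corners. Cazassus, Herald, Kirk and Kotelskiy conjectured a formula for the functor. Their formula omits the term belonging to one corner, and we give a curve on which it fails. We also determine the image of every immersed curve, together with its bounding cochain, which is a sum over the teardrops of the curve that enclose one corner. The same results hold for the bypass tangle.
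\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}
Placing a Kronheimer--Mrowka earring on one strand of $(S^2,4)\times[0,1]$ produces the \emph{earring tangle}. Cazassus, Herald, Kirk and Kotelskiy \cite{CHKK} showed that, for small nonzero values of a holonomy perturbation parameter $s$, its traceless $SU(2)$ character variety $\natural_s$ is a surface of genus three, and that restriction to the boundary is a Lagrangian immersion
\[ r\colon \natural_s\to (P^*)^-\times P^*. \]
Here $P^*$ is the pillowcase without its four corners. They determined $r$ up to homotopy, and deduced that composition with $r$ doubles closed curves and turns arcs into homology figure eight curves. Herald and Kirk \cite{HK} later proved that arcs become true figure eight curves up to regular homotopy. They also extended the theory to the character variety $\natural_s'$ of the \emph{bypass tangle}.

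These theorems do not determine the effect of the earring on Floer homology. The example of the $(4,5)$ torus knot in \cite[Section 10]{CHKK} shows that the composed curve must sometimes be corrected by a bounding cochain. What is needed is the $A_\infty$ functor induced by $r$. Conjecture F of \cite{CHKK} predicts that, on curves with no end at the top left corner, this functor is a certain mapping cone which arises in Khovanov homology.

In this article we compute the functor on the entire wrapped Fukaya category. It is a mapping cone, but it differs from the conjectured one.

\subsection*{Statement of results}
Coefficients lie in the field $\FF$ of two elements. Let $\W$ be the wrapped Fukaya category of $P^*$, enlarged by twisted complexes, and write $\CW$ and $\HW$ for its morphism complexes and their cohomology. Each corner $c_i$ determines a Hochschild class $\bH_i$, that is, a natural transformation of the identity functor of $\W$. Its value on an edge of the pillowcase ending at $c_i$ is the Reeb chord which goes once around $c_i$ (Proposition~\ref{prop:H}). Set
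\[ \bH=\bH_0+\bH_1+\bH_2+\bH_3,\qquad \X=\Cone(\bH\colon \mathrm{Id}\to\mathrm{Id}). \]
Throughout, $\Lambda_s$ stands for either $\natural_s$ or $\natural_s'$.

\begin{theoremABC}\label{thmA}
For all sufficiently small $s\neq0$, the correspondence $\Lambda_s$ is exact, graded and unobstructed, in the sense of Definition~\ref{def:tame}. The endofunctor of $\W$ which it induces is $\X$. That is, up to a shift, its quilted Floer complexes satisfy
\[ \CF(K,\Lambda_s,L)\simeq \CW(\X(K),L) \]
as $A_\infty$ bimodules in $K,L\in\W$.
\end{theoremABC}

Let $\star$ be the top left corner. The two edges which do not end at $\star$ have as endomorphism algebra an ordinary algebra $\cB$, generated by chords $S$ and $D$ with $SD=DS=0$. The element $H=D+S^2$ is central. Conjecture F of \cite{CHKK} asserts that the earring acts on the subcategory $\Tw\cB\subset\W$ by the functor
\[ \II\colon\ \cN\mapsto\big[\cN\xrightarrow{H\cdot\id}\cN\big]. \]
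The correct formula also involves the Hochschild cocycle $\kappa$ of Equation~\eqref{eq:kappa}, which has four inputs and satisfies $\kappa(S,D,S,D)=1$.

\begin{theoremABC}\label{thmB}
The restriction of $\X$ to $\Tw\cB$ is the cone of $H+\kappa$. In particular, a twisted complex $\cN$ with differential $\delta$ is sent to
\[ \big[\cN\xrightarrow{\ H\cdot\id+\kappa(\delta,\delta,\delta,\delta)\ }\cN\big]. \]
The second term cannot be dropped. If $E$ is an edge ending at $\star$ and $L\in\Tw\cB$ is the figure eight curve around $E$, then
\[ \dim\HW(E,\X(L))=4,\qquad \dim\HW(E,\II(L))=2. \]
Hence Conjecture F of \cite{CHKK} is false as stated.
\end{theoremABC}

To describe $\X$ geometrically, give $P^*$ a complete hyperbolic metric of finite area. Let $L$ be a geodesic joining two cusps, or a primitive closed geodesic with a local system. If $L$ is an arc, let $h_L$ be the sum of the two chords which go once around its ends. If $L$ is closed, let $h_L=0$. Taking the cone of a chord joins two arcs along that chord. Thus
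\[ L^\natural=\big[L\xrightarrow{h_L}L\big] \]
is the figure eight curve around $L$ or the double of $L$, which is the geometric composition found in \cite{CHKK,HK}. A \emph{teardrop} of $L$ is a segment which starts and ends at the same double point and, as a loop, is freely homotopic to a circle around one corner. Its vertex determines a morphism from $L$ to $L$, which we weight by parallel transport along the segment. Let $b_L$ be the sum of these morphisms over all teardrops.

\begin{theoremABC}\label{thmC}
For every such $L$,
\[ \X(L)\simeq (L^\natural,b_L):=\big[L\xrightarrow{h_L+b_L}L\big]. \]
If $L\in\Tw\cB$ has no teardrop around $\star$, then $\X(L)\simeq\II(L)$. A circle around a corner, with any local system, is sent to zero.
\end{theoremABC}

As in \cite[Section 11]{CHKK}, we regard a curve with a bounding cochain as a twisted complex. We do not analyze strip shrinking, and we do not claim to identify $b_L$ with an analytically defined count of the figure eight bubbles of Bottman and Wehrheim \cite{BW}. By the Yoneda lemma, any bounding cochain on $L^\natural$ which reproduces the quilted Floer module of $L$ gives an object isomorphic to $(L^\natural,b_L)$.

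\subsection*{Some context/history}
The closest earlier work is \cite{CHKK,HK}. We use their theorem that $\Lambda_s$ is a smooth immersed Lagrangian, but not their descriptions of $r$. Expansions in $s$ are also the main tool of \cite{HK}. Zhang \cite{Z1,Z2} has studied quilts for immersed correspondences between closed surfaces, and Smith \cite{Sm} has found further evidence that pillowcase homology needs bounding cochains.

Our proof counts no quilts. It rests on a rigidity statement, Theorem~\ref{thm:rigid}: a graded bimodule over $\W$ is the cone of $\bH$ as soon as its cohomology on pairs of edges has the right dimensions. The method is the obstruction theory by which Abouzaid, Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO} computed $\W$ itself. The Hochschild classes attached to punctures are known from work of Bocklandt and van de Kreeke \cite{BK}; we include a short construction because we need their gradings. The cocycle $\kappa$ is the product $\mu^4$ of the thrice-punctured sphere in the model of \cite{HKK}. It is the first order term of the deformation of $\cB$ used by Kotelskiy, Watson and Zibrowius \cite{KWZ2,KWZ3}, who also relate that deformation to loops around $\star$.

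\subsection*{Organization}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:geom} contains all the analysis of $\Lambda_s$. The classes $\bH_i$ are constructed in Section~\ref{sec:HH}. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:rigid}, \ref{sec:B} and~\ref{sec:curves}. Section~\ref{sec:impl} gives consequences for pillowcase homology and Khovanov homology.

\section{Preliminaries}\label{sec:prelim}

\subsection{The earring and bypass correspondences}
Let $T=(\RR/2\pi\ZZ)^2$, let $\iota(\gamma,\theta)=(-\gamma,-\theta)$, and let $P=T/\iota$. The four fixed points of $\iota$, and their images in $P$, are the \emph{corners}. Removing them gives $T^*$ and $P^*$, with symplectic form $\omega=d\gamma\wedge d\theta$. We identify $SU(2)$ with the unit quaternions and $\CC$ with $\RR+\RR\bbi$, and we write $Z=\gamma+\bbi\theta$.

The point $[\gamma,\theta]\in P$ corresponds to the traceless representation of $\langle a,b,e,f\mid ba=ef\rangle$ with
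\[ a=\bbi,\qquad b=\exp(\gamma\bbk)\bbi,\qquad f=\exp(\theta\bbk)\bbi. \]
Given also $s\in\RR$ and a point $h$ of the sphere $S^2$ of traceless unit quaternions, put
\[ p=\exp(s\Ima(bh)),\quad q=\exp(s\Ima(f\bar ah)),\quad c=\bar q\bar pbpq,\quad g=\bar qeq,\quad d=\bar cgf. \]
Define $\widehat\Lambda_s\subset T\times S^2$ by the equation $[\bar ah\bar q\bar p,h]=-1$ for the earring, and by $\Real(\bar ha)=\Real(d)=0$ for the bypass. For small $s\ne0$, the space $\Lambda_s$ is the quotient of $\widehat\Lambda_s$ by the involution $\hat\iota(\gamma,\theta,h)=(-\gamma,-\theta,-\bbi h\bbi)$. On $\widehat\Lambda_s$ both $(a,b,e,f)$ and $(d,c,g,f)$ are traceless representations, and their conjugacy classes are the two components $r^0,r^1$ of $r$. See \cite[Sections 3--5]{CHKK} and \cite[Section 2]{HK}.

Let $\widehat\Sigma\subset T\times S^2$ be the set on which $h$ is orthogonal to $\bbi$ and $\sin\gamma\,\bbj+\sin\theta\,\bbk$ is a real multiple of $h$. It consists of four circles over the corners and two \emph{sheets} $\widehat\Sigma_\pm\cong T^*$, on which the multiple is positive and negative respectively.

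\begin{proposition}[{\cite[Section 6]{CHKK}, \cite{HK}}]\label{prop:family}
The sets $\widehat\Lambda_s$ for small $s\ne0$, together with $\widehat\Sigma$ at $s=0$, form a smooth family of closed surfaces in $T\times S^2$. The involution $\hat\iota$ acts freely on each, with quotient orientable of genus three. For $s\neq0$ the map $r$ is a Lagrangian immersion into $(P^*)^-\times P^*$.
\end{proposition}

The limit is the same for both tangles, because $\Real(d)=2s\Real(h(ba+f))+O(s^2)$ when $h\perp a$, and $\Real(h(ba+f))$ is the function which cuts out $\widehat\Sigma$ transversely in \cite[Proposition 6.2]{CHKK}. Note that $r^0=r^1$ at $s=0$.

\subsection{The wrapped Fukaya category}\label{ssec:W}
We remove small discs around the corners of $P$ and complete the resulting Liouville domain. As in \cite{CHKK}, unobstructed immersed curves with local systems are objects of $\W$. A closed curve always stands for an exact representative of its homotopy class. Compositions are written from left to right.

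The four \emph{edges} of $P$ are the images of the lines on which $\gamma$ or $\theta$ lies in $\pi\ZZ$. They divide $P$ into two squares. Label them $E_i$, $i\in\ZZ/4$, so that $E_i$ and $E_{i+1}$ meet at the corner $c_i$. There are two shortest Reeb chords at $c_i$, namely $u_i\colon E_i\to E_{i+1}$ and $v_i\colon E_{i+1}\to E_i$. Let $l_i$ be the loop which goes once around $c_i$ in the Reeb direction.

\begin{proposition}[{\cite[Proposition 3.1 and Theorem 4.1]{AAEKO}}]\label{prop:AAEKO}
The edges generate $\W$. The algebra $A=\bigoplus_{i,j}\HW(E_i,E_j)$ is the path algebra on the arrows $u_i,v_i$, with idempotents $1_i$, modulo the relations $u_iu_{i+1}=0=v_{i+1}v_i$. In any minimal model, the coefficient of $1_i$ in each of
\[ \mu^4(u_i,u_{i+1},u_{i+2},u_{i+3}),\qquad \mu^4(v_{i+3},v_{i+2},v_{i+1},v_i) \]
equals $1$.
\end{proposition}

We use three gradings.
\begin{itemize}
\item The \emph{parity} is the $\ZZ/2$ grading given by orientations. We orient the edges cyclically, so that all $u_i$ and $v_i$ are odd.
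\item The \emph{degree} is the Maslov grading given by a line field of constant slope. Proposition~\ref{prop:AAEKO} gives $\sum\deg u_i=\sum\deg v_i=2$. Translations of $P$ preserve the line field and permute the corners transitively, so $\deg(u_iv_i)=1$ for each $i$. After formally shifting the edges by elements of $\frac12\ZZ$, all $u_i$ and $v_i$ have degree $\frac12$.
\item The \emph{class} of a chord is its homotopy class as a path between edges.
\end{itemize}
The line field is not orientable, and parity is not the reduction of the degree. Fix a minimal model $\cA$ of the full subcategory on the edges which respects all three gradings. Paths with the same endpoints have the same parity, so $\mu^k=0$ for odd $k$. For reasons of degree, the two products in Proposition~\ref{prop:AAEKO} are exactly $1_i$.

The elements $z_i=u_iv_i+v_iu_i$ are central in $A$, even, and of degree one. Their sum $z$ is not a zero divisor. The quotient $A/(z)$ has a basis of sixteen elements:
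\[ 1_i,\qquad u_i,\qquad v_i,\qquad u_iv_i=v_{i-1}u_{i-1}\qquad(i\in\ZZ/4). \]

\subsection{The bimodule of a correspondence}\label{ssec:bimod}
Write $Z_0,Z_1$ for the coordinate $Z$ on the two factors of $P^*\times P^*$.

\begin{definition}\label{def:tame}
A Lagrangian immersion $r\colon\Lambda\to(P^*)^-\times P^*$ of a closed oriented surface is
\begin{enumerate}
\item \emph{exact} if $(r^1)^*\lambda_1-(r^0)^*\lambda_0$ is exact for some primitives $\lambda_0,\lambda_1$ of $\omega$ whose Liouville fields, near each corner, point radially towards it;
\item \emph{graded} if the phase of $(d\bar Z_0\wedge dZ_1)^2$ on $T\Lambda$ lifts to a real valued function;
\item \emph{unobstructed} if it lifts to an embedding in a finite cover of $P^*\times P^*$.
\end{enumerate}
\end{definition}

We do not require $\lambda_0=\lambda_1$. The linear homotopy between these Liouville forms identifies their wrapped categories. The discs removed in Section~\ref{ssec:W} are taken small enough to miss the images of $r^0$ and $r^1$.

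For such a $\Lambda$, the quilted complex $\CF(K,\Lambda,L)$ is the Floer complex of $\Lambda$ with $K\times L$. Quilted strips with inputs on their two outer boundaries make it an $A\infty$ bimodule over $\W$. For embedded correspondences this is the construction of \cite{MWW}, and of \cite{Gan,Gao} in the wrapped setting. In the immersed case the seam is required to lift to $\Lambda$, as in \cite[Appendix A.3]{CHKK}. Condition (3) reduces this case to the embedded one. Indeed, a folded quilted strip is a map from a simply connected domain to the product. It therefore lifts to the cover, with its seam on a compact, exact, embedded Lagrangian, and so nothing bubbles off at the seam. In particular $\Lambda$ carries the zero bounding cochain.

We use only the following formal properties of this bimodule. It is cohomologically unital. Its restriction to the edges is graded by degree and by parity. The complex $\CF(K,\Lambda,L)$ can be taken to have basis $r^{-1}(K\times L)$ when this intersection is transverse. Its Euler characteristic with respect to parity is the intersection number, up to sign.

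\section{The correspondence is exact, graded and unobstructed}\label{sec:geom}

The purpose of this section is to prove the following.

\begin{theorem}\label{thm:geom}
For small $s\ne0$, the immersion $r$ of $\Lambda_s$ is exact, graded and unobstructed. It misses $E_i\times E_{i+2}$, meets $E_i\times E_{i\pm1}$ transversely in one point, and has intersection number $\pm2$ with $E_i\times E_i$.
\end{theorem}

\subsection{The map $r$ near a corner}
Fix a corner, and translate the coordinates on both factors so that it becomes the origin. Put $w_k=\sin\gamma_k+\bbi\sin\theta_k$ for $k=0,1$. On the total space of the family in Proposition~\ref{prop:family}, $w_0$ is a function and $w_1$ is defined up to sign. Let $O_n$ denote a smooth function which vanishes to order $n$ along the circle of $\widehat\Sigma$ over the corner.

\begin{lemma}\label{lem:neck}
Near this circle the total space has coordinates $(t,m,s)\in\RR\times S^1\times\RR$ in which $\hat\iota(t,m,s)=(t,-m,s)$, the sheet $\widehat\Sigma_\pm$ is $\{s=0,\ \pm t>0\}$, and
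\[ w_0=\zeta m+O_2,\qquad w_1^2=|\zeta|^2m^2+O_3,\qquad\text{where }\zeta=t-2s\bbi. \]
\end{lemma}

\begin{proof}
At the corner, $b=\epsilon_b\bbi$ and $f=\epsilon_f\bbi$ for some signs $\epsilon_b,\epsilon_f$. Replace $(b,f,h)$ by $(\epsilon_bb,\epsilon_ff,\epsilon_bh)$. This effects the translation in both factors. The formula for $p$ is unchanged, and $q$ becomes $\exp(\epsilon s\Ima(f\bar ah))$, where $\epsilon=\epsilon_b\epsilon_f$.

For an imaginary quaternion $x$, define $x^\perp\in\CC$ by $x\in\RR\bbi+x^\perp\bbj$. Set
\[ \eta=h^\perp/|h^\perp|,\qquad m=\eta^\epsilon,\qquad t=\Real(w_0\bar m). \]
On $\widehat\Sigma$ the number $\sin\gamma_0+\epsilon\bbi\sin\theta_0$ is a real multiple of $\eta$, and the multiple is positive on $\widehat\Sigma_+$. Equivalently, $w_0=tm$, with $t>0$ on $\widehat\Sigma_+$. Thus $(t,m)$ are coordinates on $\widehat\Sigma$, and $(t,m,s)$ are coordinates on the total space. The formula for $\hat\iota$ is clear.

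Conjugate by the rotation about $\bbi$ which makes $h^\perp$ positive. Then $h=\bbj+O_1$, and
\[ \beta_0:=b^\perp=\bar\eta\sin\gamma_0,\quad \phi_0:=f^\perp=\bar\eta\sin\theta_0,\quad p=1+s\bbk+O_2,\quad q=1+\epsilon s\bbj+O_2. \]
The conjugate of $(d,c,g,f)$ by $q$ is $(d',c',e,f')$, where $c'=\bar pbp$ and $f'=qf\bar q$. Linearizing the relations $ba=ef$ and $c'd'=ef'$ at $\bbi$ gives
\[ e^\perp=\beta_0+\phi_0+O_2,\qquad d'^\perp+e^\perp=c'^\perp+f'^\perp+O_2. \]
Hence, modulo $O_2$,
\[ c'^\perp=\beta_0-2s,\qquad f'^\perp=\phi_0-2\epsilon s\bbi,\qquad d'^\perp=-2s-2\epsilon s\bbi. \]
Now apply the smallest rotation which takes $d'$ to $\bbi$. To first order it subtracts $d'^\perp$, so it turns $c'^\perp$ and $f'^\perp$ into
\[ \beta_1=\beta_0+2\epsilon s\bbi+O_2,\qquad \phi_1=\phi_0+2s+O_2. \]

Let $U_k,V_k$ be the numbers $\beta_k+\bbi\phi_k$ and $\bar\beta_k+\bbi\bar\phi_k$, taken in this order if $\epsilon=1$ and in the opposite order if $\epsilon=-1$. In both cases
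\[ U_0=w_0\bar m,\qquad V_0=w_0m,\qquad U_1=U_0+4s\bbi+O_2,\qquad V_1=V_0+O_2. \]
Both representations are traceless, so $(\beta_k,\phi_k)$ is a unit complex multiple of $(\sin\gamma_k,\sin\theta_k)$. Therefore $U_kV_k=w_k^2$ and $|U_k|=|V_k|$. The latter gives
\[ 0=|U_1|^2-|V_1|^2=8s\Ima U_0+16s^2+O_3, \]
where $\Ima U_0$ denotes the coefficient of $\bbi$. Thus $U_0=\zeta+O_2$. It follows that $U_1=\bar\zeta+O_2$ and $V_1=\zeta m^2+O_2$, which proves both formulas.
\end{proof}

Choose the square root $w_1$ which is close to $|\zeta|m$, and write $m=\exp(\nu\bbi)$. We have $w_1=|\zeta|m\sqrt{1+R}$, where $R$ and $\partial_\nu R$ are $O(|\zeta|)$ and $\partial_tR$ is bounded. The change of coordinates from $w_k$ to $Z_k$ is the identity up to cubic terms. Consequently
\begin{equation}\label{eq:est}
\begin{aligned}
(Z_0,Z_1)&=m\,(\zeta,|\zeta|)+O(|\zeta|^2),\\
\partial_t(Z_0,Z_1)&=m\,(1,t/|\zeta|)+O(|\zeta|),\\
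|\zeta|^{-1}\partial_\nu(Z_0,Z_1)&=\bbi m\,(\zeta/|\zeta|,1)+O(|\zeta|),
\end{aligned}
\end{equation}
uniformly in $(t,\nu,s)$. Fix a small $t_0>0$, call $\{|t|\le t_0\}\subset\widehat\Lambda_s$ the \emph{neck} at the corner, and take $|s|$ much smaller than $t_0$.

The choice of square root lifts $r$ to $T^*\times T^*$ on each neck. The lift satisfies $Z_1\approx\pm Z_0$ at $t=\pm t_0$. It therefore extends to an equivariant lift
\[ \hat r=(Z_0,Z_1)\colon\widehat\Lambda_s\to T^*\times T^*. \]
As $s\to0$, this lift converges smoothly to $(Z_0,\pm Z_0)$ on compact subsets of $\widehat\Sigma_\pm$.

\subsection{Proof of Theorem~\ref{thm:geom}}
\emph{Grading.} Let $\Omega$ be the pullback of $d\bar Z_0\wedge dZ_1$ by $\hat r$. It is invariant under $\hat\iota$. Outside the necks it is close to $\pm2\bbi\,d\gamma_0\wedge d\theta_0$. On a neck, \eqref{eq:est} gives
\begin{equation}\label{eq:Omega}
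\Omega(\partial_t,|\zeta|^{-1}\partial_\nu)=\bbi\big(1+t\bar\zeta/|\zeta|^2\big)+O(|\zeta|),
\end{equation}
whose imaginary part is $1+t^2/|\zeta|^2+O(|\zeta|)$. So the imaginary part of $\Omega$ is an area form on $\Lambda_s$. Hence the phase of $\Omega^2$ omits the value $1$, and it lifts to $\RR$. We orient $\Lambda_s$ by this area form, so that $dt\wedge d\nu$ is positive on all four necks.

\smallskip
\emph{Unobstructedness.} We show that $\hat r$ is injective. Then $\Lambda_s$ embeds in the double cover $(T^*\times T^*)/\iota$ of $P^*\times P^*$.

Suppose first that two points of one neck have the same image $(Z_0,Z_1)$, and let $\rho=|Z_1|$. By \eqref{eq:est}, both points satisfy
\[ |\zeta|=\rho+O(\rho^2),\qquad m=Z_1/\rho+O(\rho),\qquad \zeta=Z_0\bar Z_1/\rho+O(\rho^2). \]
So they are $O(\rho^2)$ apart in the coordinates $(t,\rho\nu)$. Along the segment joining them, the differential of $\hat r$ in these coordinates is within $O(\rho)$ of a fixed linear map. By \eqref{eq:est} and \eqref{eq:Omega}, the singular values of that map have a uniform positive lower bound. Since $t_0$ is small, the two points coincide.

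Now suppose that $\hat r$ identifies two distinct points for a sequence $s\to0$. Pass to limits $x,x'\in\widehat\Sigma$, which have the same $Z_0$. This value is not a corner, by the preceding paragraph. So $x$ and $x'$ lie on the sheets. The limit of $\hat r$ is an injective immersion of $\widehat\Sigma_+\sqcup\widehat\Sigma_-$. Thus $x=x'$, and $\hat r$ is injective on a fixed neighborhood of $x$ for small $s$. This is a contradiction.

\smallskip
\emph{Exactness.} The area of $P$ is $2\pi^2$, so $\omega$ has a primitive $\lambda$ on $P^*$ which equals
\[ \tfrac12(\gamma\,d\theta-\theta\,d\gamma)-\tfrac\pi2\,d\arg Z \]
near each corner. Its Liouville field points towards the corners.

Consider two kinds of loops in $\Lambda_s$. Those of the first kind lie in one sheet and encircle a corner $c_i$. Their images have homology class $(l_i,l_i)$. Those of the second kind pass from one sheet to the other through the neck at $c_i$ and return through the neck at $c_j$, with $\nu$ constant in each neck. By \eqref{eq:est}, as $t$ runs from $t_0$ to $-t_0$ the function $\arg Z_1-\arg Z_0$ changes by $\pm\pi+o(1)$ as $s\to0$, with the same sign at every corner. So the classes of the two projections of such a loop differ by $\pm(l_i-l_j)$. Since $\sum l_i=0$, these differences span $H_1(P^*;\RR)$. Therefore
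\[ r_*\colon H_1(\Lambda_s;\RR)\to H_1(P^*\times P^*;\RR) \]
is onto. Both spaces have dimension six, so $r_*$ is an isomorphism and our loops span its domain.

The periods of $(r^1)^*\lambda-(r^0)^*\lambda$ on these loops tend to zero with $s$. Outside the necks this holds because $r^0$ and $r^1$ have the same limit. In the necks, the contribution of $\frac12(\gamma\,d\theta-\theta\,d\gamma)$ tends to zero by \eqref{eq:est} and dominated convergence, and the contributions of $d\arg Z$ from the two crossings cancel in the limit.

Since $r_*$ is an isomorphism, we can make all periods vanish by adding a small closed form to $\lambda$ on each factor. We take these forms to be constant multiples of $d\arg Z$ near the corners. This gives the required $\lambda_0$ and $\lambda_1$.

\smallskip
\emph{Intersections.} The image of $r$ is uniformly close to the diagonal of $P\times P$. So it misses $E_i\times E_{i+2}$, and it can meet $E_i\times E_{i\pm1}$ only in the neck at the common corner of the two edges. There the intersection is the preimage of $(0,\frac\pi2)$ or $(\frac\pi2,0)$ under
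\[ (t,\nu)\mapsto(\arg Z_0,\arg Z_1)\in(\RR/\pi\ZZ)^2,\qquad \nu\in\RR/\pi\ZZ. \]
On this preimage $\arg\zeta\equiv\frac\pi2+O(t_0)$, and so $|t|\le|s|$. Put $t=st'$. As $s\to0$, the map converges in $C^1$ on $\{|t'|\le1\}$ to the embedding
\[ (t',\nu)\mapsto\big(\nu+\arg(t'-2\bbi),\,\nu\big), \]
which takes the required value at $t'=0$. Hence there is exactly one intersection point, and it is transverse.

The limit map is the same in all cases. So if both edges are oriented away from their common corner, the intersection sign is a constant $\sigma$. With the cyclic orientation of the edges, $\Lambda_s\cdot(E_i\times E_{i\pm1})=-\sigma$. The sum of the four edges bounds a square, and therefore $\Lambda_s\cdot(E_i\times E_i)=2\sigma$. \qed

\section{The Hochschild classes of the corners}\label{sec:HH}

Consider a path algebra modulo relations which are paths of length two. Its Hochschild cohomology with coefficients in a bimodule is computed by a small complex; see \cite{Ba}, or the proof of \cite[Lemma 3.2]{AAEKO}. A \emph{small cochain} of length $n$ is defined only on composable sequences of arrows $(x_1,\dots,x_n)$ with every $x_jx_{j+1}=0$. Its value has the same endpoints as the sequence. The differential is
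\begin{equation}\label{eq:small}
(\partial\varphi)(x_1,\dots,x_{n+1})=x_1\varphi(x_2,\dots,x_{n+1})+\varphi(x_1,\dots,x_n)x_{n+1}.
\end{equation}
For $A$, the sequences consist of consecutive $u$'s or consecutive $v$'s. We use total degree and total parity, to which the length contributes. Thus a small cochain on $A$ of length $n$ and degree $k$ takes values of degree $k-n/2$.

Let $\cM$ be a minimal $A_\infty$ bimodule over $\cA$, graded by degree and parity, with underlying $A$-bimodule $M$. The differential of its Hochschild complex raises length, and the part which raises length by exactly one is the Hochschild differential of $(A,M)$. So the shortest term of a cocycle is a cocycle for $(A,M)$. If that term is exact, it can be removed by adding a coboundary. The complex is a product over lengths, so this step may be repeated infinitely often.

\begin{lemma}\label{lem:lift}
Suppose that $M=A$ or $M=A/(z)$.
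\begin{enumerate}
\item $\HH(A,M)$ vanishes in degree $1$ and length $n\ge2$.
\item The element $1\in M$ is the length zero term of an even Hochschild cocycle of $(\cA,\cM)$ of degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small cochain of degree $1$ takes values of degree $1-n/2$. For $n\ge3$ this is negative. For $n=2$ the values lie in $1_iM1_{i+2}=0$. This proves (1).

Since $1$ is central, its coboundary has terms only in lengths at least two. Suppose that $\varphi$ has length zero term $1$ and that its coboundary starts in length $n\ge2$. The shortest term of that coboundary is exact by (1), so we can remove it by changing $\varphi$ in length $n-1$. Induction on $n$ proves (2).
\end{proof}

A cochain on $\cA$ which sends one sequence of paths to a path, and all others to zero, determines a loop in $P^*$: follow the output, and return along the inputs. The operations $\mu^k$ respect classes of paths. Hence projection onto the cochains with a given free homotopy class of loops is a chain map.

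\begin{proposition}\label{prop:H}
For each $i$ there is a unique even class $\bH_i\in\HH(\cA,\cA)$ of degree $1$ with length zero term $z_i$. It has a representative in the free homotopy class of $l_i$. Likewise $\bH=\sum\bH_i$ is the unique even class of degree $1$ with length zero term $z$.
\end{proposition}

\begin{proof}
Paths with the same endpoints have the same parity, so the parity of a cochain equals that of its length. The obstructions to extending the central element $z_i$ to a cocycle therefore lie in $\HH(A,A)$ in degree $2$ and odd length $n\ge3$. A small cochain of this kind takes values of degree $2-n/2$, so it vanishes unless $n=3$. In that case $\varphi(u_j,u_{j+1},u_{j+2})=\alpha_jv_{j-1}$ with $\alpha_j\in\FF$, and
\[ (\partial\varphi)(u_j,\dots,u_{j+3})=\alpha_{j+1}u_jv_j+\alpha_jv_{j-1}u_{j-1}. \]
If $\varphi$ is closed, then all $\alpha_j$ vanish. The same argument applies to the $v$'s. So there are no obstructions.

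Two even cocycles of degree $1$ with the same length zero term differ only in lengths at least two. They are cohomologous by Lemma~\ref{lem:lift}(1). Finally, the projection of $\bH_i$ to the class of $l_i$ still has length zero term $z_i$, so it represents $\bH_i$.
\end{proof}

Because the edges generate $\W$, restriction to $\cA$ is an equivalence on bimodules and an isomorphism on Hochschild cohomology. We use it to regard the $\bH_i$ as classes on $\W$.

\section{Calculation of the bimodule}\label{sec:rigid}

Let $\Delta$ be the diagonal bimodule of $\cA$. For a cohomologically unital bimodule $\cM$, the group $\HH(\cA,\cM)$ is the group of homotopy classes of bimodule maps $\Delta\to\cM$. A class with length zero term $\xi$ induces the map $x\mapsto x\xi$ on cohomology.

\begin{theorem}\label{thm:rigid}
Let $\cM$ be a cohomologically unital $A_\infty$ bimodule over $\cA$, graded by degree and parity. Suppose that its cohomology $M$ satisfies
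\[ \dim 1_iM1_{i+2}=0,\qquad \dim 1_iM1_{i\pm1}=1,\qquad \dim 1_iM1_i\ge2 \]
for all $i$. Then $\cM$ is quasi-isomorphic to a shift of $\Cone(\bH\colon\Delta\to\Delta)$.
\end{theorem}

We may assume that $\cM$ is minimal. We first identify its cohomology.

\begin{lemma}\label{lem:cohom}
After a shift, $M\cong A/(z)$ as a graded $A$-bimodule.
\end{lemma}

\begin{proof}
Fix $i$ and write $M_j=1_iM1_j$. For $x\in M_i$, consider the $A_\infty$ relation with inputs $(x,u_i,u_{i+1},u_{i+2},u_{i+3})$. In $\cA$ the operations $\mu^2$ and $\mu^3$ vanish on consecutive $u$'s, and $\mu^4$ gives $1_i$. Also $\mu^3(x,u_i,u_{i+1})\in M_{i+2}=0$. What remains of the relation is
\[ x=\mu^4(x,u_i,u_{i+1},u_{i+2})\,u_{i-1}+\mu^4(xu_i,u_{i+1},u_{i+2},u_{i+3}). \]
So the first of the sequences
\[ M_{i-1}\xrightarrow{u_{i-1}}M_i\xrightarrow{u_i}M_{i+1},\qquad
M_{i+1}\xrightarrow{v_i}M_i\xrightarrow{v_{i-1}}M_{i-1} \]
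is exact in the middle. The same argument applies to the second. The hypotheses now force $\dim M_i=2$, and both sequences are short exact.

Each of $u_iv_i$ and $v_{i-1}u_{i-1}$ acts on $M_i$ as a surjection onto a line followed by an injection. So each is a nonzero operator of degree one. Hence $M_i$ has a homogeneous basis $\xi_i,\xi_i'$ with $\deg\xi_i'=\deg\xi_i+1$, and
\[ \xi_iu_iv_i=\xi_i'=\xi_iv_{i-1}u_{i-1}. \]
In particular $\xi_iz=0$, the elements $\xi_iu_i$ and $\xi_iv_{i-1}$ are nonzero, and $1_iM=\xi_iA$.

The element $\xi_i$ is the unique nonzero element of lowest degree in $1_iM1_i$. So the same argument for the left action shows that $u_{i-1}\xi_i$ and $v_i\xi_i$ are nonzero. A line over $\FF$ has only one nonzero element, and therefore
\[ \xi_iu_i=u_i\xi_{i+1},\qquad \xi_{i+1}v_i=v_i\xi_i. \]
Thus $\xi=\sum\xi_i$ is central and homogeneous. Shift $\cM$ so that $\xi$ is even of degree zero. Then $x\mapsto x\xi$ is a surjective bimodule map $A/(z)\to M$ between spaces of dimension sixteen.
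\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemmas~\ref{lem:cohom} and~\ref{lem:lift}(2), there is a bimodule map $\Delta\to\cM$ which induces the projection $A\to A/(z)$. Complete it to an exact triangle
\[ \mathcal K\to\Delta\to\cM\to\mathcal K[1]. \]
The cohomology of $\mathcal K$ is the ideal $zA$. Since $z$ is central and not a zero divisor, $zA$ is a shifted copy of $A$, generated by $z$. Apply Lemma~\ref{lem:lift}(2) to a shifted minimal model of $\mathcal K$. This gives an even map $\Delta\to\mathcal K$ of degree one which induces $x\mapsto xz$, and so is a quasi-isomorphism.

The composite $\Delta\to\mathcal K\to\Delta$ is an even Hochschild class of degree one with length zero term $z$. By Proposition~\ref{prop:H} it equals $\bH$. Its cone is $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first assertion is part of Theorem~\ref{thm:geom}. By the rest of that theorem, $\CF(E_i,\Lambda_s,E_j)$ has no generators for $j=i+2$, one generator for $j=i\pm1$, and Euler characteristic $\pm2$ for $j=i$. Theorem~\ref{thm:rigid} identifies the restriction of $\CF(-,\Lambda_s,-)$ to $\cA$ with the cone of $\bH$. The edges generate, so the identification holds over $\W$. Up to shifts, the cone of $\bH$ on the diagonal bimodule is both $\CW(\X(-),-)$ and $\CW(-,\X(-))$.
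\end{proof}

\section{Restriction to the algebra \texorpdfstring{$\cB$}{B}}\label{sec:B}

Number the corners so that $\star=c_2$. The full subcategory on $E_0$ and $E_1$ has a Floer model with no differential and no higher products \cite[Section 11.5]{CHKK}. This is the algebra $\cB=(1_0+1_1)A(1_0+1_1)$. It has four arrows: we write $S$ for either of $u_0,v_0$, and $D$ for either of $u_1v_1,v_3u_3$. The relations are $SD=DS=0$. The element $H=D+S^2$ is the restriction of $z_0+z_1+z_3$.

Small cochains on $\cB$ are defined on composable sequences in which $S$ and $D$ alternate. Define an ordinary Hochschild cochain on $\cB$ by
\begin{equation}\label{eq:kappa}
\kappa(yx_1,x_2,x_3,x_4y')=yy'.
\end{equation}
Here $(x_1,x_2,x_3,x_4)$ is an alternating sequence, and $y,y'$ are paths, possibly constant, with $yx_1\ne0\ne x_4y'$. On all other sequences of paths $\kappa$ vanishes. This is the product $\mu^4$ which the two edges acquire when $\star$ is filled in \cite{HKK}, \cite[Definition 4.2]{KWZ2}. The $A_\infty$ relation with five inputs says that $\kappa$ is a cocycle.

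\begin{lemma}\label{lem:restrict}
The class $\bH_0+\bH_1+\bH_3$ restricts to $H\in\HH(\cB,\cB)$. The class $\bH_2$ restricts to either $0$ or $\kappa$.
\end{lemma}

\begin{proof}
Call the homology class of the loop of a cochain its \emph{weight}. The group $H_1(P^*)$ is free on $l_0,l_1,l_3$, and $l_2=-(l_0+l_1+l_3)$. Assign the weight $l_0/2$ to each arrow $S$, and the weights $l_1$ and $l_3$ to the two arrows $D$. The weight of a cochain is then that of its output minus that of its inputs. By Proposition~\ref{prop:H}, the restriction of $\bH_i$ has weight $l_i$ and involves only even lengths.

The weight of a nonzero path in $\cB$ is a nonnegative multiple of just one of $l_0,l_1,l_3$. The weight of an alternating sequence of length $n\geq2$ involves at least two of them. So for $i\neq2$ there is no small cochain of weight $l_i$ and length $n\ge2$, and the restriction of $\bH_i$ is its length zero term.

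For the weight $l_2$, the output must have the weight of the inputs minus $l_0+l_1+l_3$. This has a negative coefficient if $n=0$ or $2$, and at least two positive coefficients if $n\ge6$. So $n=4$, and the four outputs are scalar multiples of idempotents. By \eqref{eq:small}, such a cochain is closed only if the four scalars agree. It is therefore $0$ or the small cochain defined by $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $E$ be an edge ending at $\star$. Then $\HW(E,E)=\FF[x,y]/(xy)$, where $x$ is the chord around $\star$ and $y$ is the chord around the other end. The figure eight curve around $E$ is $L=[E\xrightarrow{x+y}E]$; see \cite[Section 11.6]{CHKK}. It is a closed curve which is not peripheral, so it is a twisted complex over $\cB$ by the classification in \cite{HKK,KWZ1}, recalled in \cite[Section 11.5]{CHKK}. Since $x+y$ is not a zero divisor,
\[ \HW(E,L)=\FF[x,y]/(xy,x+y)=\FF[x]/(x^2). \]

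By naturality, the action of a Hochschild class on this space can be computed from its value on $E$ or from its value on $L$. Using $E$, we see that $\bH$ acts by $x+y=0$. Hence $\HW(E,\X(L))$ has dimension four.

By Lemma~\ref{lem:restrict}, $\II(L)$ is the cone of $\bH_0+\bH_1+\bH_3$ on $L$. This class acts by $y$, which has rank one. Hence $\HW(E,\II(L))$ has dimension two.

Finally, $\bH_2$ acts by $x\neq0$. So its value on $L\in\Tw\cB$ is nonzero, and its restriction to $\cB$ cannot vanish. By Lemma~\ref{lem:restrict} that restriction is $\kappa$, and $\bH$ restricts to $H+\kappa$. The value of this cocycle on a twisted complex is obtained by inserting $\delta$ in every input.
\end{proof}

\begin{example}
The correction can be seen by hand. The reduced twisted complex of $L$ is a cycle with four generators,
\[ n_1\xrightarrow{S}n_2\xrightarrow{D}n_3\xrightarrow{S}n_4\xrightarrow{D^2}n_1. \]
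The morphism $\kappa(\delta,\delta,\delta,\delta)$ is multiplication by $D$ on $n_1$ and on $n_4$. So $H\cdot\id+\kappa(\delta,\delta,\delta,\delta)$ is the coboundary of
\[ (n_2\xrightarrow{S}n_1)+(n_3\xrightarrow{1}n_2)+(n_4\xrightarrow{S}n_3), \]
and $\X(L)$ consists of two copies of $L$.

By contrast, none of the three complexes on which Conjecture F was tested in \cite[Section 11.6]{CHKK} contains four consecutive arrows. The $\kappa$ term vanishes on them.
\end{example}

\section{The action on immersed curves}\label{sec:curves}

Identify the universal cover of $P^*$ with the upper half plane, oriented so that Reeb chords at a cusp placed at $\infty$ run from left to right. Call a deck transformation \emph{peripheral of type $i$} if it represents the free homotopy class of $l_i$. Each peripheral $\tau$ can be normalized to be the translation by $1$. The cusps are dense in the ideal boundary.

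We use the standard description of Floer theory on a surface by polygons in the universal cover; see \cite{Ab,AAEKO,KWZ1}.
\begin{enumerate}
\item[(i)] $\HW(K,L)$ is the sum of groups $\HW(\tK,\tL)$ over the orbits of pairs of lifts, and products respect this decomposition. For distinct geodesics the summand has one generator if they cross, or if they share a cusp at which the Reeb chord runs from $\tK$ to $\tL$. Otherwise it is zero. The summand $\HW(\tL,\tL)$ is the ordinary cohomology of $L$.
\item[(ii)] Suppose that the ends of three geodesics $\ell_0,\ell_1,\ell_2$ occur from left to right in the cyclic order $0,1,2,0,1,2$. Then the product of the generators of $\HW(\ell_0,\ell_1)$ and $\HW(\ell_1,\ell_2)$ is the generator of $\HW(\ell_0,\ell_2)$. This includes the limiting case in which $\ell_1$ and $\ell_2$ share a cusp. Chords at one cusp multiply by concatenation.
\end{enumerate}
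With local systems, each generator is tensored with a linear map between the spaces of flat sections over the two lifts, and these maps compose. By \emph{the generator} from $\tL$ to $\tau\tL$ we mean the one carrying the map induced by $\tau$.

\begin{proposition}\label{prop:value}
Let $L$ be a geodesic arc between cusps, or a primitive closed geodesic with a local system, and fix a lift $\tL$. The value of $\bH_i$ on $L$ is the sum of the generators from $\tL$ to $\tau\tL$. The sum runs over the peripheral $\tau$ of type $i$ such that $\tau$ fixes an end of $\tL$ or $\tau\tL$ crosses $\tL$, up to conjugation by the stabilizer of $\tL$.
\end{proposition}

\begin{proof}
Write $\bH_i(\tL,\tL')$ for the components of the value $\bH_i(L)$. We use naturality:
\begin{equation}\label{eq:nat}
\bH_i(K)\cdot\varphi=\varphi\cdot\bH_i(L)\qquad\text{for }\varphi\in\HW(K,L).
\end{equation}

\emph{Arcs.} An arc is a twisted complex of edges which lifts to the universal cover, and its lifts have trivial stabilizer. By Proposition~\ref{prop:H}, the component $\bH_i(\tL,\tau\tL)$ vanishes unless $\tau$ is peripheral of type $i$. Normalize such a $\tau$.

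Suppose that $\tL$ ends at $\infty$. Choose a lift $\tE$ of an edge which ends at $\infty$ and lies to the left of $\tL$, and let $\varphi$ be the chord from $\tE$ to $\tL$. The component of \eqref{eq:nat} in $\HW(\tE,\tau\tL)$ reads
\[ \bH_i(\tE,\tau\tE)\cdot\tau\varphi=\varphi\cdot\bH_i(\tL,\tau\tL). \]
The left side is a concatenation of chords, so $\bH_i(\tL,\tau\tL)\ne0$.

Otherwise $\tL$ has real ends $\alpha<\beta$. If $\beta-\alpha<1$, then $\tL$ and $\tau\tL$ are disjoint. If $\beta-\alpha=1$, they share a cusp, but the chord there runs from $\tau\tL$ to $\tL$. In both cases $\HW(\tL,\tau\tL)=0$.

If $\beta-\alpha>1$, the two lifts cross. Choose a cusp $x\in(\alpha,\beta-1)$, let $\tK$ join $x$ to $\infty$, and let $\varphi$ generate $\HW(\tL,\tK)$. Then
\[ \bH_i(\tL,\tau\tL)\cdot\tau\varphi=\varphi\cdot\bH_i(\tK,\tau\tK). \]
The right side is nonzero by the first case and (ii), since $\alpha<x<x+1<\beta$. Hence $\bH_i(\tL,\tau\tL)\neq0$. This proves the proposition for arcs.

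\smallskip
\emph{Closed curves.} Let $\tL'$ be a lift which crosses $\tL$. Choose a geodesic $\tK$ between cusps so that $(\tL,\tL',\tK)$ is in the position described in (ii), and let $\varphi\in\HW(\tL',\tK)$. The stabilizer of $\tK$ is trivial, so the component of the naturality identity in $\HW(\tL,\tK)$ is
\begin{equation}\label{eq:closed}
\bH_i(\tL,\tL')\cdot\varphi=\sum_{\tau\tL=\tL'}\tau^{-1}\varphi\cdot\bH_i(\tau^{-1}\tK,\tK),
\end{equation}
where $\tau$ runs over peripheral elements of type $i$.

Normalize one such $\tau$, and let $\alpha<\beta$ be the ends of $\tL$. The ends of $\tL'$ are $\alpha+1$ and $\beta+1$. So $\tK$ has one end $x\in(\alpha+1,\beta)$, and its other end $x'$ lies outside $[\alpha,\beta+1]$. Either $x'=\infty$ or $|x'-x|>1$. By the case of arcs, $\bH_i(\tau^{-1}\tK,\tK)$ is the generator. The ends of $(\tL,\tau^{-1}\tK,\tK)$ occur in the cyclic order
\[ \alpha,\quad x-1,\quad x,\quad \beta,\quad x'-1,\quad x', \]
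so (ii) applies to this triple as well. Thus the term of \eqref{eq:closed} indexed by $\tau$ equals the product of the generator from $\tL$ to $\tau\tL$ with $\varphi$. By (ii), an element of $\HW(\tL,\tL')$ is determined by its products with all such $\varphi$. This gives the asserted value of $\bH_i(\tL,\tL')$.

Equation \eqref{eq:closed} also holds for $\tL'=\tL$ and any $\tK$ which crosses $\tL$. Its right side is then an empty sum. The component $\bH_i(\tL,\tL)$ is even, so it is a flat endomorphism of the local system, and it annihilates every $\varphi$. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Sum Proposition~\ref{prop:value} over $i$. The elements $\tau$ which fix an end of $\tL$ contribute $h_L$. If $\tau\tL$ crosses $\tL$ at a point $y$, then the segment of $\tL$ from $\tau^{-1}y$ to $y$ projects to a teardrop. Conversely, lifting a teardrop to $\tL$ recovers $\tau$ up to conjugation by the stabilizer. The generator from $\tL$ to $\tau\tL$ is the morphism at the vertex of the teardrop. So these elements contribute $b_L$, and $\bH(L)=h_L+b_L$.

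If $L$ has no end at $\star$ and no teardrop around $\star$, then $\bH_2(L)=0$. In that case $\X(L)\simeq\II(L)$ by Lemma~\ref{lem:restrict}.

Finally, let $L$ be a circle around a corner. A lift of $L$ is a horocycle, which crosses exactly those lifts of edges that end at its cusp. The chord around this cusp carries each crossing to its translate, and the chords at the other cusps act by zero. So $z$ acts invertibly on $\HW(L,E_j)$ for every $j$. Since the edges generate, $\X(L)=0$.
\end{proof}

\section{Implications}\label{sec:impl}

\subsection{The location of the earring}
Without bounding cochains, pillowcase homology can change when the earring is moved across the Conway sphere \cite[Sections 10.2 and 10.3]{CHKK}. Theorem~\ref{thmC} and the last sentence of the proof of Theorem~\ref{thmA} show that the teardrop cochains repair this in general.

\begin{corollary}
For any two geodesics $K,L$ as in Theorem~\ref{thmC},
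\[ \HW\big((K^\natural,b_K),L\big)\cong\HF(K,\Lambda_s,L)\cong\HW\big(K,(L^\natural,b_L)\big). \]
\end{corollary}

The arc $L$ of a rational tangle is embedded, so $b_L=0$. The quilted group is then the ordinary Floer homology of $K$ with a figure eight curve. For the arcs arising from the $(4,5)$ torus knot, this confirms, on the level of homology, the prediction made in \cite[Section 10.4]{CHKK}.

\subsection{Khovanov homology}
To a pointed four-ended tangle $Q$, the authors of \cite{KWZ1} assign twisted complexes $\widetilde{\mathit{BN}}(Q)$ and $\widetilde{\mathit{Kh}}(Q)=\II(\widetilde{\mathit{BN}}(Q))$ over $\cB$. This relation motivated Conjecture F, and it survives the correction.

\begin{corollary}
The functor induced by $\Lambda_s$ sends $\widetilde{\mathit{BN}}(Q)$ to $\widetilde{\mathit{Kh}}(Q)$ for every $Q$.
\end{corollary}

\begin{proof}
Consider the deformation of $\cB$ over $\FF[U]$ which counts polygons through $\star$, with operations $\mu^2+U\kappa+O(U^2)$. The extension property \cite[Section 4.1]{KWZ2}, \cite[Section 10]{KWZ3} states that the differential $\delta$ of $\widetilde{\mathit{BN}}(Q)$ extends to the differential $\delta+U\delta_1+\cdots$ of a twisted complex over this deformation. The coefficient of $U$ in its Maurer--Cartan equation is
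\[ \kappa(\delta,\delta,\delta,\delta)+\delta\delta_1+\delta_1\delta=0. \]
So the second term in Theorem~\ref{thmB} is null-homotopic.
\end{proof}

\end{document}
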